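# A short proof of the flexibility of very weak solutions to quadratic Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinew and Myga proved that $C^{1,\beta}$ very weak solutions of the complex 2-Hessian equation in $\mathbb C^n$ are dense in the continuous functions when $\beta<1/(2n+1)$. We give a short, self-contained proof. It adds one sine wave at a time, alternates between two directions, and works with trigonometric polynomials. The same argument covers the real equation and gives every $\beta<1/3$ in every dimension, for sufficiently integrable right-hand sides.

## 1. Introduction

Let $n\ge2$. We treat two cases together.

* **Complex case.** Put $d=2n$ and use the real coordinates on $\mathbb C^n$ given by $z_l=\frac12(x_l+ix_{n+l})$. Then $\partial_l:=\partial/\partial z_l=\partial_{x_l}-i\partial_{x_{n+l}}$ and $\bar\partial_l:=\partial/\partial\bar z_l=\partial_{x_l}+i\partial_{x_{n+l}}$.
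* **Real case.** Put $d=n$ and $\partial_l=\bar\partial_l=\partial_{x_l}$.

For an $n\times n$ matrix field $A$ and a real function $u\in W^{1,2}_{\rm loc}$, define the distributions

$$
\mathcal M(A)=\frac12\sum_{l,m=1}^n\big(\partial_m\bar\partial_lA_{lm}-\partial_m\bar\partial_mA_{ll}\big),
\qquad S(u)=\mathcal M(\partial u\otimes\bar\partial u),
$$

where $(X\otimes Y)_{lm}=X_lY_m$. In [DM] the operator $\mathcal M$ is written $-\frac12\operatorname{tr}\operatorname{curl}_L\overline{\operatorname{curl}}_R$. For smooth $u$ the third derivatives cancel, and $S(u)$ is the second elementary symmetric function of the eigenvalues of the Hessian $\partial\bar\partial u=(\partial_l\bar\partial_mu)_{l,m}$. In particular it is real. A *very weak solution* of the 2-Hessian equation with real right-hand side $f$ is a function $u$ with $S(u)=f$ in distributions.

**Theorem A** (Dinew–Myga [DM]). *Let $\Omega\subset\mathbb C^n$ be a bounded simply connected domain, let $f\in L^p(\Omega)$ with $p>n+\frac12$, and let $0<\beta<\frac1{2n+1}$. Then the $C^{1,\beta}$ very weak solutions of $S(u)=f$ are dense in $C^0(\overline\Omega)$.*

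### Previous results

In the real plane, $S$ is the Monge–Ampère operator. There density was proved for $\beta<1/7$ by Lewicka and Pakzad [LP], for $\beta<1/5$ by Cao and Székelyhidi [CS], and for $\beta<1/3$, $p\ge3/2$, by Cao, Hirsch and Inauen [CHI].

In $\mathbb R^n$, the range $\beta<1/(1+n+n^2)$ is due to Lewicka [L] and Li and Qiu [LQ]. Dinew and Myga improved it to $\beta<1/(2n+1)$ for $p>(2n+1)/4$. For the related problem of codimension-one isometric immersions, Inauen [I] has reached $\beta<1/(2n-1)$. To my knowledge, the proof in [DM] is the only previous proof of Theorem A.

### What is new

We give a much shorter proof of Theorem A, which also yields a stronger statement.

**Theorem 1.** *In either case, let $\Omega\subset\mathbb R^d$ be bounded and open, let $f\in L^p(\Omega)$ with $d/2<p\le\infty$, and let*

$$0<\beta<\min\Big\{\frac13,\ 1-\frac d{2p}\Big\}.$$

*Then the very weak solutions $u\in C^{1,\beta}(\overline\Omega)$ of $S(u)=f$ are dense in $C^0(\overline\Omega)$.*

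If $d=2n$ and $p>n+\frac12$, both entries of the minimum exceed $\frac1{2n+1}$. So **Theorem 1 contains Theorem A**. It also contains the real result of [DM] and the planar theorem of [CHI].

The proof rests on the operators $L_j=-\frac12\sum_{m\ne j}\partial_m\bar\partial_m$. A fast wave in the variable $x_j$ with amplitude $a$ changes $S(u)$ by $L_j(a^2)$, up to small errors. Three observations then shorten the argument.

1. **Two directions suffice.** The operator $L_1+L_2$ is already elliptic. So we track two scalar functions and never solve a matrix equation. The auxiliary vector field, the kernel field and the $n$ corrugations per stage of [DM] are not needed.
2. **One wave per step suffices.** The main error of a wave in $x_1$ has frequencies at which $L_2$ alone is elliptic, and vice versa. It can therefore be left to the next wave. Division by a symbol replaces the diagonalization proposition of [DM] and the Picard iteration of [CHI].
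3. **Everything can be a trigonometric polynomial.** We define $a$ by a Taylor polynomial of the square root. Derivative bounds then follow from Bernstein's inequality. We need no mollification of the iterates, no commutator or Schauder estimates, and no Hölder norms of errors.

The corrugation method goes back to Nash [N] and was adapted to the Monge–Ampère equation in [LP]. Reducing a matrix error to a scalar through an elliptic equation is an idea of [CS]. Cancelling the leading errors of one corrugation by the next is an idea of [CHI]. Cheng, Kwon and Li [CKL] used a frequency-localized iteration with a scalar error and a logarithmic multiplier bound for the stationary SQG equation. No result from any of these papers is used below.

## 2. Two linear lemmas

We work on $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and write $\|\cdot\|$ for the supremum norm. Let $\mathcal P_\lambda$ be the space of real trigonometric polynomials whose frequencies $\xi\in\mathbb Z^d$ satisfy $|\xi|\le\lambda$. Standard basis vectors are denoted by $e_j$.

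For $j=1,2$ put

$$L_jg=\mathcal M(g\,e_j\otimes e_j)=-\frac12\sum_{m\ne j}\partial_m\bar\partial_mg,\qquad L=L_1+L_2 .$$

These operators have real coefficients and annihilate constants. The symbol $L_j(\xi)$ is half the sum of the squares of the components of $\xi$, omitting $\xi_j$ and, in the complex case, $\xi_{n+j}$. Hence

$$
L(\xi)\ge\tfrac12|\xi|^2,\qquad\text{and}\qquad L_k(\xi)\ge\tfrac12\xi_j^2\quad\text{if }\{j,k\}=\{1,2\}.\tag{1}
$$

For $\phi\in C_c^\infty(\mathbb R^d)$ and $\lambda\ge1$, let $\phi(D/\lambda)$ be the operator that multiplies the Fourier coefficient at $\xi$ by $\phi(\xi/\lambda)$. Its convolution kernel is the periodization of $\lambda^d\check\phi(\lambda x)$, where $\check\phi$ is the inverse Fourier transform. Since $\check\phi$ is a Schwartz function, this kernel has $L^1$ norm at most $C_\phi$ and supremum at most $C_\phi\lambda^d$. Hölder's inequality gives

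$$
\|\phi(D/\lambda)g\|\le C_\phi\lambda^{d/p}\|g\|_{L^p},\qquad1\le p\le\infty.\tag{2}
$$

Fix a smooth, real, even function $\chi$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Taking $\phi(\xi)=i\xi_l\chi(\xi)$ and $p=\infty$ in (2) gives Bernstein's inequalities

$$
\|\nabla g\|\le C\lambda\|g\|,\qquad\|\nabla^2g\|\le C\lambda^2\|g\|\qquad(g\in\mathcal P_\lambda).\tag{3}
$$

Put $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$, which is supported in $\frac12\le|\xi|\le2$. With $\nu$ running over $1,2,4,\dots$, we have $\sum_\nu\varphi(\xi/\nu)=1$ for every $\xi\in\mathbb Z^d\setminus\{0\}$.

**Lemma 2.** *Let $f\in L^p(\mathbb T^d)$ be real with mean zero, and suppose $\kappa:=2-d/p>0$. There is a continuous real function $h$ with $Lh=f$. Moreover, for each $\lambda=1,2,4,\dots$ there is $h_\lambda\in\mathcal P_{2\lambda}$ with*

$$\|h-h_\lambda\|\le C\lambda^{-\kappa}\|f\|_{L^p}.$$

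*Proof.* By (1), the function $\phi(\xi)=\varphi(\xi)/L(\xi)$ belongs to $C_c^\infty$. Put $h=\sum_\nu\nu^{-2}\phi(D/\nu)f$, and let $h_\lambda$ be the partial sum over $\nu\le\lambda$. By (2), the term with index $\nu$ has supremum at most $C\nu^{-\kappa}\|f\|_{L^p}$. This gives uniform convergence and the estimate. Comparing Fourier coefficients gives $Lh=f$. ∎

**Lemma 3.** *Let $P\in\{L,L_1,L_2\}$ and $\lambda\ge2$. Let $A$ be a matrix of complex trigonometric polynomials whose frequencies all satisfy $|\xi|\le\lambda$ and $P(\xi)\ge\frac18|\xi|^2$. Then there is $r\in\mathcal P_\lambda$ with*

$$\operatorname{Re}\mathcal M(A)=Pr,\qquad\|r\|\le C(\log\lambda)\|A\|,$$

*where $C$ depends only on $n$.*

By (1), the condition on $P(\xi)$ is automatic when $P=L$.

*Proof.* The Fourier coefficients of $\mathcal M(A)$ are $\sum_{l,m}M_{lm}(\xi)\hat A_{lm}(\xi)$, for certain quadratic forms $M_{lm}$. Choose $\psi\in C^\infty(\mathbb R)$ with $\psi(t)=1/t$ for $t\ge\frac18$, and set

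$$b_{lm}(\xi)=\psi\Big(\frac{P(\xi)}{|\xi|^2}\Big)\frac{M_{lm}(\xi)}{|\xi|^2}.$$

This function is smooth away from $0$ and homogeneous of degree $0$. It equals $M_{lm}(\xi)/P(\xi)$ at every nonzero frequency of $A$. Since $\mathcal M(A)$ has mean zero, the function

$$r=\operatorname{Re}\sum_{l,m}\ \sum_{\nu<2\lambda}(b_{lm}\varphi)(D/\nu)A_{lm}\ \in\mathcal P_\lambda$$

satisfies $Pr=\operatorname{Re}\mathcal M(A)$. The sum has at most $C\log\lambda$ terms, and each is bounded by $C\|A\|$ by (2). ∎

## 3. Adding one wave

**Lemma 4.** *Let $\{j,k\}=\{1,2\}$, let $u,a\in\mathcal P_\mu$ with $\mu\ge1$, and let $\lambda\ge6\mu$ be an integer. Put $w=\sqrt2\,\lambda^{-1}a\sin(\lambda x_j)$. Then*

$$S(u+w)=S(u)+L_j(a^2+r)+L_ks$$

*for some $r,s\in\mathcal P_{3\lambda}$ satisfying*

$$
\|r\|\le C\,\frac{\log\lambda}{\lambda^2}\,\mu^2\|a\|^2,\qquad
\|s\|\le C\,\frac{\log\lambda}{\lambda}\,\|a\|\big(\|\nabla^2u\|+\mu\|a\|\big),
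$$

*where $C$ depends only on $n$.*

*Proof.* Substitution in the definition shows that $\mathcal M$ annihilates the matrices $(\partial_lV_m)_{l,m}$ and $(\bar\partial_mV_l)_{l,m}$, for every smooth complex vector field $V$. Since

$$\partial_lw\,\bar\partial_mu+\partial_lu\,\bar\partial_mw=\partial_l(w\bar\partial_mu)+\bar\partial_m(w\partial_lu)-2w\,\partial_l\bar\partial_mu,$$

we get

$$S(u+w)-S(u)=\mathcal M(\partial w\otimes\bar\partial w-2w\,\partial\bar\partial u).$$

Write $\theta=\lambda x_j$ and $A=\lambda^{-2}\partial a\otimes\bar\partial a$. From $\partial w=\sqrt2\,(a\cos\theta\,e_j+\lambda^{-1}\sin\theta\,\partial a)$ we find

$$
\begin{aligned}
\partial w\otimes\bar\partial w={}&a^2e_j\otimes e_j+(1-\cos2\theta)A+\frac{a\sin2\theta}{\lambda}\,e_j\otimes\bar\partial a\\
&+\Big[a^2\cos2\theta\;e_j\otimes e_j+\frac{a\sin2\theta}{\lambda}\,\partial a\otimes e_j\Big].
\end{aligned}
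$$

The bracket is $(\partial_lV_m)_{l,m}$ for $V=(2\lambda)^{-1}a^2\sin2\theta\;e_j$, so $\mathcal M$ annihilates it. Therefore

$$
S(u+w)=S(u)+L_j(a^2)+\mathcal M(A)+\mathcal M(B),\tag{4}
$$

where

$$B=-2w\,\partial\bar\partial u+\frac{a\sin2\theta}{\lambda}\,e_j\otimes\bar\partial a-(\cos2\theta)A.$$

By (3) and $\mu\le\lambda$,

$$\|A\|\le C\lambda^{-2}\mu^2\|a\|^2,\qquad\|B\|\le C\lambda^{-1}\|a\|\big(\|\nabla^2u\|+\mu\|a\|\big).$$

The frequencies of $A$ satisfy $|\xi|\le2\mu\le\lambda/3$. Lemma 3 with $P=L$ gives $\operatorname{Re}\mathcal M(A)=L_jr+L_kr$, with the stated bound on $r$.

Each frequency of $B$ has the form $\xi=c\lambda e_j+\eta$, where $c\in\{\pm1,\pm2\}$ and $|\eta|\le2\mu\le\lambda/3$. Thus $|\xi|\le3\lambda$ and

$$|\xi_j|\ge(|c|-\tfrac13)\lambda\ge\tfrac12(|c|+\tfrac13)\lambda\ge\tfrac12|\xi|.$$

By (1), $L_k(\xi)\ge\frac18|\xi|^2$. Lemma 3 with $P=L_k$ gives $\operatorname{Re}\mathcal M(B)=L_ks'$, with $s'\in\mathcal P_{3\lambda}$ and $\|s'\|\le C(\log\lambda)\|B\|$. Take real parts in (4) and put $s=r+s'$. ∎

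## 4. Proof of Theorem 1

### Setup

Since $S(u(R\,\cdot))=R^4S(u)(R\,\cdot)$, we may dilate so that $\overline\Omega\subset(-\pi,\pi)^d$. Extend $f$ to $\mathbb T^d$ by a constant outside $\Omega$, chosen to make the mean zero. Take $\kappa$, $h$ and $h_\lambda$ from Lemma 2.

By the Stone–Weierstrass theorem, real trigonometric polynomials are dense in $C^0(\overline\Omega)$. So it suffices to approximate a given real trigonometric polynomial $v$ uniformly by solutions $u\in C^{1,\beta}(\mathbb T^d)$ of $S(u)=Lh$.

Fix $\gamma$ with $\beta<\gamma<\min\{1/3,\kappa/2\}$. For a large integer $N$, put

$$\lambda_q=2^{q^2},\qquad\varepsilon_q=\lambda_N^{1/2}\lambda_q^{-\gamma}.$$

Below, constants $C$ never depend on $q$ or $N$. The sequence $\varepsilon_q$ is decreasing, and

$$
\frac{\lambda_{q+1}}{\lambda_q}=2\cdot4^q,\qquad
\frac{\varepsilon_{q-1}\varepsilon_q}{\varepsilon_{q+1}^2}=2^\gamma4^{3\gamma q},\qquad
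\frac{\varepsilon_q^2}{\varepsilon_{q+2}^2}=2^{8\gamma}4^{4\gamma q}.\tag{5}
$$

We have $\varepsilon_{q+2}^2\ge2^{-2\gamma(q+2)^2}$ and $2\gamma<\kappa$. So for $N$ large, Lemma 2 gives

$$
\|h-h_{\lambda_q}\|\le C2^{-\kappa q^2}\le\tfrac14\varepsilon_{q+2}^2\qquad\text{for all }q\ge N.\tag{6}
$$

### The inductive statement

Let $(j,k)=(1,2)$ when $q$ is odd and $(j,k)=(2,1)$ when $q$ is even. For every $q\ge N$ we construct $u_q,g_q,g_q'\in\mathcal P_{3\lambda_q}$ such that

$$
S(u_q)=L_jg_q+L_kg_q'\tag{7}
$$

and

$$
\|g_q-h\|\le\varepsilon_q^2,\qquad
\|g_q'-h\|\le\tfrac12\varepsilon_{q+1}^2,\qquad
\|\nabla^2u_q\|\le q\,\varepsilon_{q-1}\lambda_q.\tag{8}
$$

To start, Lemma 3 with $P=L$ gives a real trigonometric polynomial $g$ with $S(v)=Lg$. Put $u_N=v$ and $g_N=g_N'=g$. The functions $v,g,h$ do not depend on $N$, whereas

$$\varepsilon_{N+1}=2^{N^2/2-\gamma(N+1)^2}\to\infty\qquad(N\to\infty).$$

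So all requirements hold at $q=N$ when $N$ is large.

### The inductive step

Let $T_q(t)=\sum_{l=0}^q\binom{1/2}{l}t^l$ be the Taylor polynomial of $\sqrt{1+t}$. All the binomial coefficients $\binom{1/2}{l}$ have modulus at most $1$. For $|t|\le\frac1{16}$ we therefore have $|T_q(t)-\sqrt{1+t}|\le16^{-q}/15$, and hence

$$|T_q(t)|\le2,\qquad|T_q(t)^2-1-t|\le16^{-q}.$$

By (6) and (8), $\|h_{\lambda_q}-g_q\|\le2\varepsilon_q^2$. So these bounds apply to the amplitude

$$a=6\varepsilon_q\,T_q\Big(\frac{h_{\lambda_q}-g_q}{36\varepsilon_q^2}\Big),$$

and they give

$$
\|a\|\le12\varepsilon_q,\qquad
\|g_q+a^2-36\varepsilon_q^2-h_{\lambda_q}\|\le36\cdot16^{-q}\varepsilon_q^2.\tag{9}
$$

Both $a$ and $u_q$ lie in $\mathcal P_\mu$ with $\mu=3q\lambda_q$. Put $\lambda=\lambda_{q+1}$. Then $\log\lambda\le Cq^2$, and $\mu/\lambda=\frac32q4^{-q}\le\frac16$ for $q\ge3$. Apply Lemma 4 to $u_q$ and the wave

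$$w_q=\sqrt2\,\lambda_{q+1}^{-1}\,a\sin(\lambda_{q+1}x_j).$$

By (8) and (9), the resulting functions $r,s$ satisfy

$$
\|r\|\le Cq^416^{-q}\varepsilon_q^2,\qquad\|s\|\le Cq^34^{-q}\varepsilon_{q-1}\varepsilon_q.\tag{10}
$$

Since $w_q\in\mathcal P_{3\lambda_{q+1}}$, (9) and (3) also give

$$
\|w_q\|\le C\varepsilon_q\lambda_{q+1}^{-1},\qquad
\|\nabla w_q\|\le C\varepsilon_q,\qquad
\|\nabla^2w_q\|\le C\varepsilon_q\lambda_{q+1}.\tag{11}
$$

Define

$$u_{q+1}=u_q+w_q,\qquad g_{q+1}=g_q'+s,\qquad g_{q+1}'=g_q+a^2-36\varepsilon_q^2+r.$$

These functions lie in $\mathcal P_{3\lambda_{q+1}}$. Since $L_j$ annihilates constants, Lemma 4 and (7) give

$$S(u_{q+1})=L_kg_{q+1}+L_jg_{q+1}'.$$

This is (7) at $q+1$, because $j$ and $k$ exchange roles.

It remains to check (8) at $q+1$. By (8), (10) and (5),

$$\|g_{q+1}-h\|\le\Big(\tfrac12+Cq^34^{-(1-3\gamma)q}\Big)\varepsilon_{q+1}^2.$$

By (6), (9), (10) and (5),

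$$\|g_{q+1}'-h\|\le\Big(\tfrac14+Cq^44^{-(2-4\gamma)q}\Big)\varepsilon_{q+2}^2.$$

By (8), (11) and the inequality $\varepsilon_{q-1}\lambda_q\le\frac12\varepsilon_q\lambda_{q+1}$,

$$\|\nabla^2u_{q+1}\|\le\Big(\tfrac q2+C\Big)\varepsilon_q\lambda_{q+1}.$$

Since $\gamma<1/3$, we can take $N$ so large that, for all $q\ge N$, the three factors in parentheses are at most $1$, $\frac12$ and $q+1$ respectively. This completes the induction.

### The limit

By (11) and the inequality $\min\{1,t\}\le t^\beta$ for $t\ge0$,

$$\|w_q\|_{C^{1,\beta}}\le C\varepsilon_q\lambda_{q+1}^\beta=C\lambda_N^{1/2}\,2^{\beta(q+1)^2-\gamma q^2}.$$

This is summable in $q$ because $\beta<\gamma$. Hence $u_q$ converges in $C^{1,\beta}(\mathbb T^d)$ to $u=v+\sum_{q\ge N}w_q$.

In particular $\partial u_q\otimes\bar\partial u_q\to\partial u\otimes\bar\partial u$ uniformly. By (8), both $g_q$ and $g_q'$ converge uniformly to $h$. Passing to the limit in (7), in the sense of distributions, gives

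$$S(u)=L_1h+L_2h=f.$$

Finally, by (11),

$$\|u-v\|\le C\lambda_N^{1/2}\sum_{q\ge N}\lambda_{q+1}^{-1}\le C\lambda_N^{-1/2},$$

which is arbitrarily small for large $N$. Restricting $u$ to $\overline\Omega$ proves Theorem 1, and with it Theorem A. ∎
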